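\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\QH}{QH^*_T(X)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newtheorem{ithm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Galois groups in equivariant quantum cohomology]{Galois groups in
the equivariant quantum cohomology of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every homogeneous space $X=G/P$ of a simple group we compute the Galois
group of the equivariant quantum cohomology algebra, and the differential
Galois group of the equivariant quantum connection. Unless $X$ is minuscule
or a Lagrangian Grassmannian, the second group is the full special linear,
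special orthogonal or symplectic group of the cohomology of $X$.
\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to compute two Galois groups attached to the variety $X=G/P$,
where $G$ is a simply connected simple complex group and $P$ is a proper
parabolic subgroup. The first governs the algebraic relations among the
eigenvalues of quantum multiplication. The second governs those among the
solutions of the quantum differential equation. For minuscule varieties there
are many such relations, coming from the quantum Satake correspondence. We
determine exactly how far this phenomenon extends.

Let $T\subset P$ be a maximal torus with Lie algebra $\ft$, let $W$ be the
Weyl group, and let $I$ index the simple roots which are not roots of the
Levi subgroup of $P$. The set $\Omega=W/W_P$ of $T$-fixed points has $N$
elements. The equivariant quantum cohomology $\QH$ is an algebra, free of
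rank $N$ over $\Lambda[q]$, where $\Lambda=\C[\ft]$ and $q=(q_i)_{i\in I}$.
Each fundamental weight $\omega_i$, $i\in I$, gives a divisor class $D_i$.
Quantum multiplication by $D=\sum D_i$ has $N$ distinct eigenvalues $p(x)$,
indexed by $x\in\Omega$. Denote by
\[ \Gamma\subset \mathrm{Sym}(\Omega) \]
their Galois group over the fraction field $K$ of $\Lambda[q]$.

The equivariant quantum connection is the flat connection
\[ \nabla_i=\theta_i+z^{-1}D_i\star,\qquad
   \theta_i=q_i\,\partial/\partial q_i. \]
We regard it over $C(q)$, where $C$ is an algebraic closure of $\C(\ft,z)$,
and denote its differential Galois group by $\cG\subset GL_N(C)$.

We say that $X$ is \textbf{minuscule} if $I=\{i\}$ and $\omega_i$ is a
minuscule weight. It is \textbf{self-dual} if $w_0\omega_i=-\omega_i$ for all
$i\in I$, where $w_0$ is the longest element of $W$. In that case $\Omega$
has a free involution $x\mapsto -x$. Finally, $X$ is \textbf{even} if it is
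self-dual and every $q_i$ has even complex degree.

\begin{ithm}\label{A}
\begin{enumerate}
\item[(a)] If $X$ is minuscule, then $\Gamma=W$.
\item[(b)] If $X=LG(r,2r)$ with $r\geqslant2$, then $\Gamma=W(D_{r+1})$,
acting on the weights of a half-spin representation.
\end{enumerate}
For all other $X$ the following holds.
\begin{enumerate}
\item[(c)] If $X$ is even, then $\Gamma=W(D_{N/2})$, the group of even
permutations commuting with $x\mapsto-x$. The only exceptions are
$OG(2,2r+1)$ with $r\geqslant3$ and $F_4/P_1$, for which $\Gamma$ is the
whole centralizer $W(C_{N/2})$ of this involution.
\item[(d)] If $X$ is not even, then $\Gamma=S_N$.
\end{enumerate}
\end{ithm}

\begin{ithm}\label{B}
In the four cases of Theorem \ref{A}, the group $\cG$ is, respectively:
\begin{enumerate}
\item[(a)] the image of $G$ in the representation of highest weight
$\omega_i$;
\item[(b)] the image of $Spin_{2r+2}$ in a half-spin representation;
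\item[(c)] $SO_N$ if $\dim X$ is even, and $Sp_N$ if $\dim X$ is odd;
\item[(d)] $SL_N$.
\end{enumerate}
\end{ithm}

The matrices $D_i\star$ are given by the quantum Chevalley formula of
Peterson and Fulton--Woodward \cite{FW}. Mihalcea \cite{Mi} proved its
equivariant version and showed that it determines the whole algebra, using
the fact that divisors separate the fixed points. In the minuscule case
Golyshev--Manivel \cite{GM} and Lam--Templier \cite{LT} identified the
Chevalley operator with an element of the Lie algebra of $G$. This gives the
upper bounds in part (a) of both theorems. The corresponding non-equivariant
connection is that of Frenkel and Gross \cite{FG}, who computed its
differential Galois group. Hypergeometric equations, which include those of
projective spaces, were treated by Katz \cite{Ka1,Ka2}. Explicit
non-equivariant spectra were found by Rietsch \cite{Ri} for Grassmannians and
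by Cheong \cite{Ch} for maximal isotropic Grassmannians. We know of no
earlier determination of either group for general $G/P$, or for the complete
flag varieties in arbitrary rank.

As in the work of Harris \cite{Ha} on enumerative problems, the main step is
to find transpositions in $\Gamma$. Givental's localization method
\cite{Gi1,Gi2} shows that, near $q=0$, each $T$-stable curve of weight
$\alpha$ produces a branch divisor along which the eigenvalues at its two
ends are exchanged. The difficulty is that many curves have the same weight,
and their branch divisors may agree to high order, or even coincide. We
extract two invariants from the branch divisor of a line, and show that they
determine the line up to sign outside cases (a) and (b). Theorem \ref{B} then
follows by adapting Katz's use of the exponential torus to the limit
$z\to0$.

\section{Fixed points and curves in $G/P$}\label{classical}

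We number the simple roots $\beta_1,\dots,\beta_r$ as in \cite{Bo}, write
$s_i=s_{\beta_i}$, and identify $\ft$ with its dual by an invariant form. For
$x=wW_P$ put $x_i=w\omega_i$ and $\bar x=\sum_{i\in I}x_i$. The weights
$\bar x$ are pairwise distinct. Signs and equivariant lifts are chosen so
that $D_i|_x=x_i$. The tangent weights at $x$ are then the roots $\alpha$
with $\langle\bar x,\alpha^\vee\rangle>0$.

Each such $\alpha$ gives a $T$-stable rational curve joining $x$ to
$y=s_\alpha x$. We call $e=\{x,y\}$ an \emph{edge of direction $\alpha$}. Its
degree is $d(e)=(\langle x_i,\alpha^\vee\rangle)_{i\in I}$. If $d(e)$ is the
$i$-th unit vector $\epsilon_i$, we call $e$ a \emph{line of type $i$}. The
fixed locus of the subtorus with Lie algebra $\ker\alpha$ consists of the
curves of direction $\alpha$, which are disjoint, and of isolated points. The
graph formed by the $W$-translates of the lines $\{W_P,s_iW_P\}$, $i\in I$,
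is connected, because the simple reflections generate $W$.

The normal bundle $\mathcal N_e$ of the curve $e$ is globally generated, and
none of its weights vanishes on $\ker\alpha$. We define a rational function
on $\ker\alpha$ by
\begin{equation}\label{kappa}
\kappa_e^{-1}=\bigl(\text{product of the weights of }
H^0(\mathcal N_e(-x))\bigr)\big|_{\ker\alpha}.
\end{equation}
For a line of type $i$ the right side has degree $\deg q_i-2$.

A \emph{plane through $\alpha$} is a two-dimensional space $\Pi$ spanned by
$\alpha$ and another root. Its annihilator $\Pi^\perp$ is a hyperplane of
$\ker\alpha$. The plane is \emph{irreducible} if the roots in it form an
irreducible root system.

\begin{lemma}\label{planes}
Assume $r\geqslant3$. Let $e=\{x,s_\alpha x\}$ be a line and $\Pi$ an
irreducible plane through $\alpha$. Then $\kappa_e^{-1}$ vanishes on
$\Pi^\perp$ if and only if $\Pi$ contains a root orthogonal to $\bar x$.
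\end{lemma}

\begin{proof}
Let $Y$ be the component through $x$ of the fixed locus of the subtorus with
Lie algebra $\Pi^\perp$. It is a homogeneous space of type $A_2$ or $B_2$.
The order of vanishing in question is the degree $c_1(Y)\cdot e-2$ of the
normal bundle of $e$ in $Y$. If $\Pi$ contains a root orthogonal to $\bar x$,
then $Y$ is $\mathbb P^2$, $\mathbb P^3$ or a quadric threefold, and this
degree is positive. Otherwise $Y$ is a complete flag variety. Since $e$ has
degree one for the ample class $D$, it has the class of a Schubert curve, so
$c_1(Y)\cdot e=2$.
\end{proof}

\section{Eigenvalues of the quantum Chevalley operators}\label{eigen}

Let $k=\C(\ft)$. By localization and Hensel's lemma, restriction to $x$ lifts
uniquely to a $\Lambda[q]$-algebra homomorphism $\chi_x:\QH\to k[[q]]$. Put
\[ p_i(x)=\chi_x(D_i)=x_i+O(q),\qquad p(x)=\sum_i p_i(x). \]
The $p(x)$ are distinct, so $D$ generates $\QH\otimes K$. The field $E$
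generated over $K$ by the $p(x)$ is Galois with group $\Gamma$. Since $E$
lies in the fraction field of $k[[q]]$, the field $k$ is algebraically closed
in $E$. Consequently
\begin{equation}\label{geom}
\Gamma=\mathrm{Gal}\bigl(E\bar k/\bar k(q)\bigr).
\end{equation}
Left translation by $w\in W$ gives $w(p_i(x))=p_i(wx)$, where $w$ acts on the
coefficients. Hence $W$ normalizes $\Gamma$ in $\mathrm{Sym}(\Omega)$.

Suppose that $X$ is self-dual. An automorphism of $G$ acting by $-1$ on $\ft$
induces an automorphism of $X$ which preserves the degrees of curves. It
sends $x$ to the point $-x$ with weights $-x_i$. For a line of type $i$ we
obtain
\begin{equation}\label{minus}
\kappa_{-e}=(-1)^{\deg q_i}\kappa_e .
\end{equation}
If $X$ is even, compose this automorphism with $a\mapsto(-1)^{\deg a}a$. The
result is a $\Lambda[q]$-algebra involution $\iota$ of $\QH$. It preserves
$H^*_T(X)$ and satisfies
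\begin{equation}\label{iota}
\iota D_i=-D_i,\qquad \chi_x\circ\iota=\chi_{-x},\qquad
\int_X\iota a=(-1)^{\dim X}\int_X a .
\end{equation}
In particular, $\Gamma$ commutes with $x\mapsto-x$ when $X$ is even.

We next locate the first pole of an eigenvalue along a root hyperplane.
Degrees are ordered componentwise, and $|d|=\sum d_i$.

\begin{prop}\label{poles}
There are functions $u_d(x)\in k$ such that
\[ p_i(x)=x_i+\sum_{d>0}d_i\,u_d(x)\,q^d. \]
The function $u_d(x)$ can have poles only along $\ker\alpha$, where $\alpha$
is the direction of an edge $e=\{x,s_\alpha x\}$ with $d(e)\leqslant d$. If
$\alpha$ is the tangent weight of $e$ at $x$ and $d=d(e)$, then
$\alpha u_d(x)$ is regular along $\ker\alpha$ and restricts there to
$\kappa_e$.
\end{prop}

\begin{proof}
For $a\in H^*_T(X)$ set
\[ S(a)=a|_x+\sum_{d>0}q^d\int_{\Mb_{0,2}(X,d)}
   \frac{ev_1^*a\cdot ev_2^*[x]}{z-\psi_2}. \]
The quantum differential equation and the string equation \cite{Gi1} give
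\[ (z\theta_i+x_i)S(a)=S(D_i\star a),\qquad
   J:=S(1)=1+\sum_{d>0}q^d\int_{M_d}\frac1{z(z-\psi)}. \]
Here $M_d=ev^{-1}(x)\subset\Mb_{0,1}(X,d)$ is a smooth proper stack.

Put $s=S/J$, so that
\[ z\theta_i s(a)=s(D_i\star a)-s(D_i)s(a). \]
Sum over $i$, and take for $a$ the idempotent $1_y\in H^*_T(X)\otimes k$ of a
point $y\ne x$. This expresses the coefficient of $q^d$ in $s(1_y)$,
multiplied by $z|d|+\bar x-\bar y$, through coefficients of smaller degree.
Since $s(1)=1$, induction shows that $s$ has no pole along $z=0$. At $z=0$ it
is a left eigenvector of the operators $D_i\star$. Therefore
\[ p_i(x)=x_i+(z\theta_i\log J)|_{z=0}. \]
So, if $\ell_d$ is the coefficient of $q^d$ in $\log J$, then $z\ell_d$ is
regular along $z=0$, and we can take $u_d(x)=(z\ell_d)|_{z=0}$.

On a fixed component of $M_d$ the weight of $\psi$ is $0$ or $-\alpha/m$,
where $\alpha$ is the tangent weight of an edge $e$ at $x$ with
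$m\,d(e)\leqslant d$. The integrals of the powers of $\psi$ lie in $\Lambda$.
Hence the coefficient $J_d$ of $J$ has only $z$ and these forms $z+\alpha/m$
in its denominator. This proves the assertion about the poles.

Now let $d=d(e)$, and let $A$ be the localization of $\Lambda[z]$ at the
prime $(\alpha,z)$. For $d'<d$ we have $J_{d'}\in A[1/z]$. The only fixed
component of $M_d$ on which $\psi$ has weight $-\alpha$ is the curve $e$
itself. It contributes $1/(z(z+\alpha)c)$ to $J_d$, where $c\in A^\times$ is
the product of the weights of $H^0(\mathcal N_e(-x))$. Thus
\[ z\ell_d-\frac1{(z+\alpha)c}\in A[1/z]. \]
This difference has no pole along $z=0$, so it lies in $A$. Setting $z=0$
finishes the proof.
\end{proof}

\section{Ramification along a root hyperplane}\label{ram}

Fix a root $\alpha$ and let $R=\Lambda_{(\alpha)}[[q]]$. This is a regular
local ring, hence factorial. By localization and Hensel's lemma,
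$\QH\otimes R$ is a product of copies of $R$, one for each point fixed by
$s_\alpha$, and of free algebras of rank two, one for each edge of direction
$\alpha$. Each of the latter is generated by $D$, because this holds modulo
$q$. For such an edge $e=\{x,y\}$ put $\delta_e=p(x)-p(y)$. Then
\begin{equation}\label{quad}
f_e:=\delta_e^2\in R,\qquad p_j(x)+p_j(y)\in R,\qquad
p_j(x)-p_j(y)\in\delta_eR .
\end{equation}

\begin{lemma}\label{tau}
\begin{enumerate}
\item Some coefficient of $\delta_e$ has a pole along $\ker\alpha$, and some
prime of $R$ divides $f_e$ with odd multiplicity.
\item For every prime $\pi$ of $R$ there is an element $\tau_\pi\in\Gamma$
which exchanges the ends of those edges $e$ of direction $\alpha$ for which
$\pi$ has odd multiplicity in $f_e$, and fixes all other points.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u_d(y)=s_\alpha u_d(x)$. By Prop.~\ref{poles}, for $d=d(e)$ the
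coefficient of $q^d$ in $\delta_e$ has polar part $2|d|\kappa_e/\alpha$. So
$f_e$ is not a square in $R$. Nor is it a unit times a square: its constant
term is a square, and a unit of $R$ with square constant term is a square.
This proves (1).

The compositum of $E$ with the fraction field of $R$ is generated by the
square roots $\delta_e$. By Kummer theory it has an automorphism multiplying
each $\delta_e$ by $(-1)^{v_\pi(f_e)}$. Its restriction to $E$ is $\tau_\pi$.
\end{proof}

Fix $i\in I$. For $j\in I\smallsetminus\{i\}$, and for a point $x$ with
$\langle x_i,\alpha^\vee\rangle\neq0$, define
\[ \rho_j(x)=\bigl(\partial_{\alpha^\vee}\,p_j(x)|_{q_i=0}\bigr)
   \big|_{\ker\alpha}. \]
Here $\partial_{\alpha^\vee}$ is the directional derivative on $\ft$. The
restriction makes sense by Prop.~\ref{poles}. Note that
\begin{equation}\label{odd}
\rho_j(s_\alpha x)=-\rho_j(x).
\end{equation}
The next lemma shows that $\kappa_e$ and the series $\rho_j(x)$ depend only
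on the branch divisor of a line.

\begin{lemma}\label{invariants}
Let $e=\{x,y\}$ and $e'=\{x',y'\}$ be edges with tangent weight $\alpha$ at
$x$ and at $x'$, and let $e$ be a line of type $i$. Then $f_e$ is a prime of
$R$. If it divides $f_{e'}$, then the quotient is a unit, $e'$ is a line of
type $i$, and
\[ \kappa_{e'}=\kappa_e,\qquad \rho_j(x')=\rho_j(x)\quad\text{for all }
j\in I\smallsetminus\{i\}. \]
\end{lemma}

\begin{proof}
Set $q_j=0$ for $j\ne i$, and give $\alpha$ weight one and $q_i$ weight two.
By Prop.~\ref{poles}, the initial form of $f_{e'}$ is
$\alpha^2+4\kappa_{e'}q_i$ if $d(e')=\epsilon_i$, and a nonzero multiple of
$\alpha^2$ otherwise. In particular $f_e$ is not in the square of the maximal
ideal, so it is prime. Comparison of initial forms gives all the other
assertions except the one about $\rho_j$.

Put $\delta=p_i(x)-p_i(y)$ and $f=\delta^2$. By (\ref{quad}), $\delta$ is a
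unit multiple of $\delta_e$. At $q_i=0$ we have $\delta=\alpha$, so
$f=\alpha^2+q_ig$, where $g$ is a unit of $R$. Let $g_0$ be the restriction
of $g$ to $\alpha=q_i=0$, and define $f'$ and $g_0'$ similarly for $e'$. The
unit $f'/f$ equals $1$ at $q_i=0$. Therefore $g_0'=g_0$.

Write $p_j(x)-p_j(y)=c\,\delta$ with $c\in R$. Since $p_j(y)=s_\alpha p_j(x)$,
the restriction of $c$ to $\alpha=q_i=0$ is $\rho_j(x)$. By
Prop.~\ref{poles} we have $\theta_j\delta=\theta_i(c\,\delta)$, that is,
\[ \theta_jf=2f\,\theta_ic+c\,\theta_if . \]
Set $\alpha=0$ and take the coefficient of $q_i$. This gives
$\rho_j(x)=\theta_jg_0/g_0$. The same formula holds for $x'$.
\end{proof}

\section{Separating the lines}\label{separate}

We keep $i$ and $\alpha$ fixed, and let $x$ satisfy
$\langle x_i,\alpha^\vee\rangle\ne0$. Let $\Phi_x$ be the system of roots
orthogonal to $x_i$, with Weyl group $W_x$. A plane $\Pi$ through $\alpha$
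contains at most one pair $\pm\gamma$ of roots of $\Phi_x$. Let $O_\Pi$ be
the local ring of $\ker\alpha$ at the generic point of $\Pi^\perp$, and let
$F_\Pi$ be the fraction field of the factorial ring $O_\Pi[[q_j:j\neq i]]$.

\begin{lemma}\label{conj}
\begin{enumerate}
\item If $\Pi$ contains no root of $\Phi_x$, then $\rho_j(x)\in F_\Pi$. If it
contains $\gamma\in\Phi_x$, then the set of conjugates of $\rho_j(x)$ over
$F_\Pi$ is $\{\rho_j(x),\rho_j(s_\gamma x)\}$.
\item Suppose that $\Phi_{x'}=\Phi_x$ and $\rho_j(x)=\eta\rho_j(x')$, where
$\eta=\pm1$. Then $x_j-\eta x'_j$ is orthogonal to the orbit $W_x\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
A curve through $x$ with $d_i=0$ lies in a fiber of the map from $X$ to
$G/P_i$, where $P_i$ is the maximal parabolic subgroup for $i$. The line
$\fz\subset\ft$ on which $\Phi_x$ vanishes acts trivially on this fiber. By
the proof of Prop.~\ref{poles}, the coefficients of $p_j(x)|_{q_i=0}-x_j$ are
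therefore invariant under translation by $\fz$, and have poles only along
roots of $\Phi_x$. Since $\ft=\fz\oplus\ker\alpha$, restriction to
$\ker\alpha$ identifies $\fz$-invariant functions with functions on
$\ker\alpha$.

This proves (1) when $\Pi$ contains no root of $\Phi_x$, and also when
$s_\gamma x=x$. In the remaining case apply (\ref{quad}), with $\gamma$ in
place of $\alpha$, to the edge $\{x,s_\gamma x\}$, and set $q_i=0$. The two
values of $p_j$ have the form $a\pm c\,\delta$, where $a$, $c$ and
$f=\delta^2$ are regular along $\ker\gamma$. Their derivatives are
\[ \partial a\pm\delta\bigl(\partial c+c\,\partial f/2f\bigr),\qquad
   \partial=\partial_{\alpha^\vee}. \]
All terms here are $\fz$-invariant. The edge has $d_i=0$, so the pole of
$\delta$ found in Lemma \ref{tau} survives at $q_i=0$. Thus $\delta$ is
quadratic over $F_\Pi$, and (1) follows.

Under the hypothesis of (2), repeated use of (1) gives
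$\rho_j(wx)=\eta\rho_j(wx')$ for all $w\in W_x$. The constant terms of these
identities are $\langle w(x_j-\eta x_j'),\alpha^\vee\rangle=0$.
\end{proof}

For $j\ne i$, the weight $x_j$ is orthogonal to all irreducible components of
$\Phi_x$ but one. Denote that component by $\Phi_{x,j}$.

\begin{cor}\label{recover}
Let $\{x,s_\alpha x\}$ be a line of type $i$. The series $\rho_j(x)$
determines
\begin{enumerate}
\item which planes through $\alpha$ contain a root of $\Phi_x$ not orthogonal
to $x_j$;
\item which planes through $\alpha$ contain a root of $\Phi_{x,j}$.
\end{enumerate}
\end{cor}

\begin{proof}
The weight $x_j$ is the sum of a vector in the span of $\Phi_{x,j}$ and a
positive multiple of $x_i$, because $(\omega_i,\omega_j)>0$. As $\alpha$ is
orthogonal to $x_j$ but not to $x_i$, it is not orthogonal to $\Phi_{x,j}$.
Hence no root of $\Phi_{x,j}$ is orthogonal to $W_x\alpha$.

Lemma \ref{conj} now shows, for $w\in W_x$, that $\rho_j(wx)\notin F_\Pi$ if
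and only if $\Pi$ contains a root of $\Phi_x$ not orthogonal to $wx_j$. For
$w=1$ this gives (1). The series $\rho_j(wx)$ are exactly those obtained from
$\rho_j(x)$ by repeatedly taking conjugates over the fields $F_\Pi$. This
gives (2).
\end{proof}

We need one fact about root systems. It is proved in the Appendix.

\begin{lemma}\label{roots}
Assume that $X$ is neither minuscule nor a Lagrangian Grassmannian. Let
$x=W_P$ and $\alpha=\beta_i$, and let $x'\in\Omega$ satisfy
$\langle x'_i,\alpha^\vee\rangle=1$. Suppose that
\begin{enumerate}
\item[(a)] if $r\geqslant 3$, the same irreducible planes through $\alpha$
meet $\Phi_x$ and $\Phi_{x'}$;
\item[(b)] for each $j\in I\smallsetminus\{i\}$, the same planes through
$\alpha$ meet $\Phi_{x,j}$ and $\Phi_{x',j}$.
\end{enumerate}
Then $x_i'=\omega_i$ or $x'_i=\alpha-\omega_i$.
\end{lemma}

\begin{lemma}[Main Lemma]\label{main}
Assume that $X$ is neither minuscule nor a Lagrangian Grassmannian. Let
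$i\in I$, $x=W_P$ and $y=s_iW_P$. Then $\Gamma$ contains the transposition
$(x,y)$, or else $X$ is self-dual, $\deg q_i$ is even, and $\Gamma$ contains
$(x,y)(-x,-y)$.
\end{lemma}

\begin{proof}
Let $e=\{x,y\}$ and $\alpha=\beta_i$. The element $\tau_{f_e}$ exchanges $x$
and $y$. Let $e'=\{x',y'\}$ be any edge whose ends it exchanges. By Lemma
\ref{invariants}, $e'$ is a line of type $i$ with the same invariants
$\kappa$ and $\rho_j$ as $e$.

A root of $\Phi_x$ is either orthogonal to $\bar x$, or not orthogonal to
some $x_j$ with $j\neq i$. So Lemma \ref{planes} and Cor.~\ref{recover}(1)
give hypothesis (a) of Lemma \ref{roots}, while Cor.~\ref{recover}(2) gives
hypothesis (b). It follows that $x_i'=x_i$ or $y'_i=-x_i$.

The orbit $W_x\beta_i$ spans $\ft$, because the Dynkin diagram is connected.
If $x'_i=x_i$, then Lemma \ref{conj}(2) gives $x'_j=x_j$ for all $j$, so
$e'=e$. If $y'_i=-x_i$, the same lemma and (\ref{odd}) give $y'_j=-x_j$ for
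all $j$. Then $X$ is self-dual and $e'=-e$, and $\deg q_i$ is even by
(\ref{minus}).
\end{proof}

\section{The Galois group of the quantum cohomology algebra}\label{galois}

We first treat the cases in which the Main Lemma applies.

\begin{proof}[Proof of Theorem \ref{A}, (c) and (d)]
Recall that $W$ normalizes $\Gamma$. If $X$ is not self-dual, then $\Gamma$
contains the transpositions along the edges of a connected graph on $\Omega$.
Hence $\Gamma=S_N$.

Suppose that $X$ is self-dual, and put $m=N/2$. Outside cases (a) and (b) we
have $m\geqslant3$. The line $e$ of the Main Lemma satisfies $-e=w_0e\neq e$.
Thus in either alternative $\Gamma$ contains $(x,y)(-x,-y)$ and its
$W$-conjugates. Identify $\Omega$ with the signed coordinate vectors of
$\mathbb R^m$. These permutations are then reflections in $W(D_m)$, and they
generate a group which is transitive on $\Omega$. A root subsystem of $D_m$
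linking all the coordinates is $D_m$ or a signed copy of $A_{m-1}$, and the
latter has two orbits on $\Omega$. Hence $\Gamma\supset W(D_m)$.

If some $\deg q_i$ is odd, then $\Gamma$ also contains a transposition
$(x,y)$ with $y\neq -x$. Its conjugates under $W(D_m)$ generate $S_N$. This
proves (d).

Now let $X$ be even. Then $W(D_m)\subset\Gamma\subset W(C_m)$, and we must
decide whether $\Gamma$ contains an odd permutation. We claim that it does if
and only if there is an edge of the form $\{x,-x\}$.

Let $e$ be such an edge. It is the only one of this form in its direction.
Choose a prime $\pi$ of odd multiplicity in $f_e$. Since $\tau_\pi$ commutes
with $x\mapsto -x$, the other edges whose ends it exchanges come in pairs. So
$\tau_\pi$ is odd.

Conversely, suppose that there is no such edge. Let
$Z\subset\mathrm{Spec}\,\Lambda[q]$ be the image of the fixed locus of
$\iota$ on $\mathrm{Spec}\,\QH$. It is closed and weighted homogeneous. A
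point $(t,0)$ lies in $Z$ only if some $x$ and $-x$ lie in the same component
of the zero locus of $t$ on $X$. This does not happen for regular $t$, nor
for general $t$ on a root hyperplane. Hence $Z\cap\{q=0\}$ has codimension at
least two in $\ft$, and $Z$ contains no hypersurface.

Since affine space is simply connected, $\Gamma$ is generated by the inertia
groups of prime divisors. Let $\tau$ belong to one of them. If $x$ and $-x$
were in the same cycle of $\tau$, then $\chi_x$ and $\chi_x\circ\iota$ would
have the same reduction, and the divisor would lie in $Z$. So the involution
pairs off the cycles of $\tau$, and $\tau$ is even. The claim is proved.

An edge $\{x,-x\}$ exists exactly when $I=\{i\}$ and $\omega_i$ is
proportional to a root. Outside cases (a) and (b), these varieties and the
degrees of $q$ are as follows, with $r\geqslant 3$ in types $B$ and $C$:
\[
\begin{array}{ccccccc}
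B_r/P_1&B_r/P_2&C_r/P_2&D_r/P_2&G_2/P_1&G_2/P_2\\
2r-1&2r-2&2r-1&2r-3&5&3\\[4pt]
F_4/P_1&F_4/P_4&E_6/P_2&E_7/P_1&E_8/P_8\\
8&11&11&17&29
\end{array}
\]
The even ones are $B_r/P_2=OG(2,2r+1)$ and $F_4/P_1$.
\end{proof}

For the two remaining cases we use the explicit Chevalley formula. By
\cite{Mi}, the matrix of $D\star$ in the Schubert basis is the sum of the
non-equivariant matrix and the diagonal matrix with entries $\bar x$.

\begin{lemma}\label{lie}
In cases (a) and (b), let $H\subset GL_N$ be the group named in Theorem
\ref{B}. The Schubert basis can be identified with a weight basis so that
$D\star$ lies in $\mathrm{Lie}(H)\otimes\Lambda[q]$. Moreover, $\Gamma$ is
contained in the Weyl group of $H$.
\end{lemma}

\begin{proof}
In the minuscule case the non-equivariant matrix is the action of a principal
nilpotent element plus $q$ times an extreme root vector \cite{GM,LT}. The
diagonal matrix is the action of $\ft$.

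For $LG(r,2r)$, index the Schubert classes by strict partitions, viewed as
subsets of $\{1,\dots,r\}$. This identifies the cohomology with
$(\C^2)^{\otimes r}$. Let $X_a,Y_a,Z_a$ be the Pauli matrices in the $a$-th
factor, and let $\sigma_a^\pm$ insert or delete the part $a$. The quantum
Pieri rule \cite{KT} gives, in suitable standard coordinates on $\ft$,
\[ D\star=\sum_{a=1}^rt_aZ_a+\sigma_1^+
   +2\sum_{a=1}^{r-1}\sigma_a^-\sigma_{a+1}^++q\,\sigma_r^- . \]
The matrices
\[ c_{2a-1}=Z_1\cdots Z_{a-1}X_a,\quad c_{2a}=Z_1\cdots Z_{a-1}Y_a,\quad
   c_{2r+1}=Z_1\cdots Z_r \]
anticommute and have square $1$. So the $c_a$ and the products $c_ac_b$,
$a<b$, span $\mathfrak{so}_{2r+2}$ in a half-spin representation. Every term
of $D\star$ lies in this span. For instance, $\sigma_r^-$ is a combination of
$c_{2r-1}c_{2r+1}$ and $c_{2r}c_{2r+1}$.

In both cases the eigenvalues of $D\star$ are the values $\mu_x(h)$ of the
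weights of $H$ at a Cartan element $h$ whose Weyl orbit is defined over $K$.
The coordinates of $h$ are linear combinations of the eigenvalues, so they
lie in $k[[q]]$. At $q=0$ the operator is triangular and conjugate under $H$
to its diagonal part. We may therefore choose $h$ with this constant term.
Then $p(x)=\mu_x(h)$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, (a) and (b)]
Let $X$ be minuscule and let $\alpha$ be a root. Lemma \ref{tau} gives a
nontrivial element of $\Gamma\subset W$ which moves every weight $\bar x$ by
a multiple of $\alpha$. It must be $s_\alpha$. Hence $\Gamma=W$.

Let $X=LG(r,2r)$. A fixed point has weight $\sum_{a\geqslant1}
\varepsilon_at_a$ with $\varepsilon_a=\pm1$. The corresponding half-spin
weight is $\frac12\sum_{a\geqslant 0}\varepsilon_ae_a$, where
$\varepsilon_0=\varepsilon_1\cdots\varepsilon_r$. A line $e$ of direction
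$2t_1$ changes the sign of $\varepsilon_1$. It moves the half-spin weight
along $e_1+\eta e_0$, where $\eta=\varepsilon_2\cdots\varepsilon_r$. Formula
(\ref{kappa}) gives $\kappa_e^{-1}=\eta\, t_2\cdots t_r$.

By Lemma \ref{invariants}, $\tau_{f_e}$ exchanges only the ends of lines with
the same $\eta$ as $e$. It belongs to $W(D_{r+1})$, so it is the reflection
in $e_1+\eta e_0$. Its $W$-conjugates are the reflections in all the roots
$e_a\pm e_0$, and these generate $W(D_{r+1})$.
\end{proof}

\section{The Galois group of the quantum connection}\label{connection}

We use the basic facts of Picard--Vessiot theory, for which see \cite{PS}.

\begin{proof}[Proof of Theorem \ref{B}]
Let $H$ be the group named in the theorem. In case (c) it is defined by the
nondegenerate form
\[ b(a,a')=\int_Xa\cdot\iota a' \]
on $H^*_T(X)\otimes C$. By (\ref{iota}) this form is symmetric or alternating
according to the parity of $\dim X$.

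\emph{Step 1: $\cG\subset H$.} It is enough to check that each $D_i\star$
lies in the Lie algebra of $H$. In cases (a) and (b) this is Lemma \ref{lie}.
In case (c), $D_i\star$ is self-adjoint for the Poincar\'e pairing and
anticommutes with $\iota$, so it is skew for $b$. In case (d), the trace of
$D_i\star$ has degree one while $\deg q_j\geqslant2$, so the trace is
$\sum_xx_i=0$.

\emph{Step 2: $\cG$ is connected.} A representation of $\cG/\cG^\circ$
corresponds to a connection on the torus $\mathrm{Spec}\,C[q^{\pm1}]$ which
becomes trivial on a finite \'etale cover. Such a connection is a sum of rank
one connections with solutions $q^a$, $a\in\Q^I$. It is also a subquotient of
a tensor construction on $\nabla$. The residue of $\nabla$ along $q_i=0$ has
eigenvalues $x_i/z$, by Prop.~\ref{poles}. Hence $a_i$ is congruent modulo
$\mathbb Z$ to a weight divided by $z$. Being rational, it is an integer. So
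the representation is trivial.

\emph{Step 3: $\cG$ is irreducible and has the same rank as $H$.} Put
$E'=E\bar k$ and $F=\bigcup_mE'((z^{1/m}))$. The constants of the derivations
$\theta_i$ on $F$ form the algebraically closed field
$C'=\bigcup_m\bar k((z^{1/m}))$. We may replace $C$ by $C'$.

The eigenvalues of $D\star$ are distinct and lie in $E'$. Hence
$\sum\nabla_i$ can be diagonalized over $F$, order by order in $z$, with
diagonal entries $z^{-1}p(x)+O(1)$. A logarithmic derivative in $F$ has no
negative powers of $z$. So the resulting rank one summands $L_x$ are pairwise
non-isomorphic. By flatness they are preserved by every $\nabla_i$.

Over $F$, any subconnection defined over $C'(q)$ is a sum of some of the
$L_x$. By (\ref{geom}), $\Gamma$ acts on $F$ fixing $C'(q)$, and it permutes
the $L_x$ transitively. So $\nabla$ is irreducible.

The differential Galois group over $F$ is a diagonal subgroup of $\cG$. If a
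tensor product $\bigotimes L_x^{m_x}$ is trivial, then $\sum m_xp(x)=0$.
Hence the dimension of this subgroup is at least that of the $\Q$-span of the
$p(x)$. Let $\mu_x$ be the weights of $H$. There is a nonzero
$\Gamma$-equivariant linear map from the rational character space of $H$ to
$E$, with $\mu_x\mapsto p(x)$. This follows from Lemma \ref{lie} in cases (a)
and (b), from $p(-x)=-p(x)$ in case (c), and from $\sum p(x)=0$ in case (d).
By Theorem \ref{A}, $\Gamma$ acts irreducibly on the character space. So the
map is injective, and $\cG$ has the same rank as $H$.

\emph{Step 4: conclusion.} We have shown that $\cG$ is a connected
irreducible, hence reductive, subgroup of maximal rank in $H$. By Borel and
de Siebenthal \cite{BS} it is the identity component of the centralizer in
$H$ of its own center. That center consists of scalars, by Schur's lemma.
Hence $\cG=H$.
\end{proof}

\section{Consequences}

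In case (d), the role played by the divisors in \cite{Mi} can be taken over
by any single Schubert class.

\begin{cor}
Assume that $X$ is not even, minuscule or a Lagrangian Grassmannian. Then
every Schubert class $\sigma\ne1$ generates $\QH\otimes K$ as a $K$-algebra.
In particular $\sigma\star$ has simple spectrum.
\end{cor}

\begin{proof}
The algebra is a field extension of $K$ of degree $N$, with Galois group
$S_N$. Since $S_{N-1}$ is a maximal subgroup, there are no proper
intermediate fields.
\end{proof}

For $X=G/B$, Kim \cite{Kim} identified the quantum differential equation with
the quantum Toda lattice of the Langlands dual group. Here every $q_i$ has
degree two.

\begin{cor}
Let $X=G/B$ with $r\geqslant2$. If $-1\notin W$, then $\Gamma=S_{|W|}$ and
$\cG=SL_{|W|}$. If $-1\in W$, then $\Gamma=W(D_{|W|/2})$, and $\cG$ is
$SO_{|W|}$ or $Sp_{|W|}$ according as the number of positive roots is even or
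odd.
\end{cor}

\emph{Remarks:} 1. For $SL_m/B$, the presentation of Givental and Kim
\cite{GK} gives an elementary interpretation. There are $m!$ ways to choose
the diagonal of a tridiagonal $m\times m$ matrix with prescribed generic
off-diagonal entries and spectrum. The Galois group of this problem is
$S_{m!}$.

2. Both theorems concern generic equivariant parameters. The groups can be
strictly smaller in the non-equivariant limit, as the computations of
\cite{FG} show. The arguments above do not determine them there.

\section{Appendix -- Proof of Lemma \ref{roots}}

Write $\omega=\omega_i$ and $\omega'=x'_i$. Their projections to
$\alpha^\perp$ have the same length, and we must show that these projections
agree up to sign. For $r=2$ there is nothing to prove, so let $r\geqslant3$.
Hypothesis (a) says that an irreducible plane through $\alpha$ contains a
root orthogonal to $\omega$ if and only if it contains one orthogonal to
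$\omega'$. It is unchanged when $\omega'$ is replaced by
$\alpha-\omega'=-s_\alpha\omega'$.

\emph{End nodes, when $|I|\geqslant2$.} Here $\Phi_{x,j}=\Phi_x$. If the node
$l\ne i$ is not adjacent to $i$, the plane spanned by $\alpha$ and $\beta_l$
contains only the roots $\pm\alpha,\pm\beta_l$. By (b), $\omega'$ is
orthogonal to $\beta_l$. So both projections lie on the line in
$\alpha^\perp$ orthogonal to these $r-2$ roots, and we are done.

\emph{Type $A$.} Since $X$ is not minuscule, $|I|\geqslant 2$, and by symmetry
we may assume that $I$ contains some $j<i$. We have $\alpha=e_i-e_{i+1}$. The
weight $\omega'$ corresponds to an $i$-element set $S$ containing $i$ but not
$i+1$. Together with $\alpha$, the component $\Phi_{x',j}$ spans the roots
supported on $S\cup\{i+1\}$. So (b) gives $S=\{1,\dots,i\}$.

\emph{Types $B$, $C$, $D$.} Suppose that $i=r$, or that $i=r-1$ in type $D$.
Then $i$ is an end node, and $|I|\geqslant2$ by the assumption on $X$.
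Otherwise $\omega=e_1+\dots+e_i$ and $\alpha=e_i-e_{i+1}$. The coordinates
$a_l$ of $\omega'$ lie in $\{0,\pm1\}$. After possibly replacing $\omega'$ by
$\alpha-\omega'$, we have $a_i=1$ and $a_{i+1}=0$. For $l\neq i,i+1$ and
$\varepsilon=\pm1$, the roots $e_i-\varepsilon e_l$ and
$e_{i+1}-\varepsilon e_l$ span a plane of type $A_2$. It contains a root
orthogonal to $\omega'$ exactly when $\varepsilon a_l\in\{0,1\}$. So (a)
determines every $a_l$, and $\omega'=\omega$.

\emph{Type $F_4$.} Hypothesis (a) and the conclusion depend only on the
reflection arrangement, which has a symmetry reversing the diagram. We may
thus assume that $\alpha$ is long, of square length $2$. Choose orthogonal
vectors $g_1,g_2,g_3\in\alpha^\perp$ of square length $\frac12$ such that the
irreducible planes through $\alpha$ are
\begin{itemize}
\item three planes of type $B_2$, containing the roots $\frac\alpha2\pm g_l$
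and $2g_l$;
\item four planes of type $A_2$, containing the roots
$\frac\alpha2\pm\sum\varepsilon_lg_l$, where $\varepsilon_l=\pm1$.
\end{itemize}
Write $\omega'=\frac\alpha2+\sum a_lg_l$. The $a_l$ are odd integers, and
$\sum a_l^2$ equals $3$ for $i=1$ and $11$ for $i=2$. A plane of type $B_2$
meets $\Phi_{x'}$ exactly when $a_l=\pm1$. A plane of type $A_2$ does so
exactly when $\sum\varepsilon_la_l=\pm1$.

For $i=1$ exactly one plane of type $A_2$ misses $\Phi_{x'}$, and it
determines $\pm(a_1,a_2,a_3)$. For $i=2$ the planes of type $B_2$ locate the
entry $\pm3$. Exactly one plane of type $A_2$ meets $\Phi_{x'}$, and it
determines the relative signs.

\emph{Type $E$.} If $\omega$ is minuscule, then $i$ is an end node and
$|I|\geqslant2$. So assume that it is not. Give the roots square length $2$,
and put
\[ \mathcal A=\{\gamma\in\Phi_x:(\gamma,\alpha)=-1\}. \]
For $\gamma\in\mathcal A$, hypothesis (a) says that $\omega'$ is orthogonal
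to $\gamma$ or to $\gamma+\alpha$. Thus $(\omega',\gamma)\in\{0,-1\}$. The
set $\mathcal A\cup\{\alpha\}$ spans $\ft$. So it suffices to show that
$(\omega',\gamma)$ is constant on $\mathcal A$: the value $0$ gives
$\omega'=\omega$, and the value $-1$ gives $\omega'=\alpha-\omega$.

Let $\gamma_1,\gamma_2,\gamma_3\in\mathcal A$ be mutually orthogonal. Then
$\xi=\alpha+\gamma_1+\gamma_2+\gamma_3$ is a root with $(\xi,\alpha)=-1$ and
$(\omega,\xi)=1$. The plane spanned by $\alpha$ and $\xi$ misses $\Phi_x$,
hence also $\Phi_{x'}$. This means that
$1+\sum(\omega',\gamma_l)\notin\{0,-1\}$, so the three values
$(\omega',\gamma_l)$ are equal. It remains to see that such orthogonal
triples connect $\mathcal A$.

If $i$ is the branch node, then $\Phi_x$ has three components. Any choice of
one element of $\mathcal A$ in each component is an orthogonal triple, so
$\mathcal A$ is connected.

Suppose that $\Phi_x$ has two components. Let $\gamma$ be the sum of the
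simple roots on the path from $i$ (excluded) to the branch node (included).
Let $\beta,\beta'$ be the other two neighbors of the branch node. Then
$\gamma+\beta$ and $\gamma+\beta'$ are orthogonal elements of $\mathcal A$ in
the same component. The stabilizer of $\alpha$ in $W_x$ is transitive on the
part of $\mathcal A$ in this component, since these are the roots of an
abelian nilradical of simply laced type. So each element of that part belongs
to an orthogonal pair. Such a pair forms a triple with every element of
$\mathcal A$ in the other component. Again $\mathcal A$ is connected.

Finally, let $i$ be an end node. The set $\mathcal A$, with its orthogonality
relation, is one of the following.
\begin{itemize}
\item For $i=2$ in $E_r$: the cells of a $3\times(r-3)$ array, orthogonal
when they share no row or column.
\item For $i=1$ in $E_7$ or $E_8$: the pairs in a set of $r-1$ elements,
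orthogonal when disjoint.
\item For $i=8$ in $E_8$: the $27$ lines on a cubic surface, orthogonal when
they meet.
\end{itemize}
In each case the orthogonality graph is connected, and every orthogonal pair
extends to a triple. This finishes the proof. \qed

\end{document}
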